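# The law of robustness for deep networks: arbitrary weights and the sharp role of depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, the smallest Lipschitz constant with which a ReLU network with $p$ parameters and depth $L$ can fit $n$ randomly labelled points on the sphere in $\mathbb R^d$. For depths from polylogarithmic up to $\sqrt n$, and in the natural range of $p$, it is $\sqrt{nd/(pL)}$. The lower bound holds at every depth with no restriction on the weights. This was previously known only for two layers. The upper bound shows that $\tilde O(d\sqrt n)$ parameters suffice for robust interpolation, where earlier constructions used about $nd$. We also determine the parameter complexity of robust memorization in the same range of depths.

## 1. Introduction

Let $\mathcal N(p,L)$ be the set of feedforward ReLU networks $\mathbb R^d\to\mathbb R$ with at most $L$ affine layers and at most $p$ nonzero weights and biases. The number of nonzero weights and biases is the *size* of a network. Norms are Euclidean, $t_+=\max(t,0)$, and $\operatorname{clip}$ is the projection onto $[-1,1]$. The letters $c,C$ denote positive absolute constants.

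### 1.1 Previous results

**The law of robustness.** Bubeck, Li and Nagaraj [BLN] conjectured that a two-layer network with $m$ neurons and arbitrary weights needs Lipschitz constant $\Omega(\sqrt{n/m})$ to fit $n$ random labels. Bubeck and Sellke [BS] proved a general law for polynomially bounded weights. At depth $L$ it gives
$$\operatorname{Lip}(f)\ge\tilde\Omega\big(\sqrt{nd/(pL)}\big).\tag{1}$$
This leaves two questions.

1. *Does (1) hold for ReLU networks with arbitrary weights?* For a specially designed activation function it fails at depth three [BS]. Shmalo [Sh] recently proved it, up to a logarithm, for two layers and piecewise linear activations. That proof uses a rigidity property of a single hidden layer. To my knowledge the case of three or more layers was open.
2. *Is the factor $L$ necessary?* The construction in [BS] attains $\sqrt{nd/p}$ and gains nothing from depth.

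**Robust memorization.** Call $(x_i,y_i)_{i\le n}$, $n\ge2$, *admissible* if $y_i\in\{\pm1\}$, $|x_i|\le R$, and points with opposite labels are at distance at least $2$. A function *$\rho$-memorizes* the data if it equals $y_i$ on the closed ball $B(x_i,\rho)$ for every $i$.

For $\rho=0$ and pairwise separated points, about $\sqrt n+d$ parameters suffice [VYS]. For constant $\rho$, all constructions known to me are at least linear in $n$ [Li+, YGZ, EYS, KMY]. Li et al. [Li+] give the upper bound $\tilde O(nd)$ and the lower bound $\Omega(\sqrt{nd})$, and ask whether the latter can be attained. Gao et al. [Ga+] give a related VC-dimension bound. Kim, Moon and Yun [KMY] track the dependence on $\rho$. They reach $\tilde O(\sqrt n)$ for $\rho\lesssim1/(n\sqrt d)$, but their upper bound is linear in $n$ once $\rho\gtrsim1/\sqrt d$.

### 1.2 New results

Fix $\eta\in(0,1/2]$ and $R\ge1$, and put $\ell=\eta^{-1}\log(2ndR)$. From now on, tildes hide a factor $\ell^{C}$.

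**Theorem A (construction).** Let the data be admissible, let $0<\rho\le1-\eta$, and let $1\le s\le\sqrt n$ be an integer. There is a ReLU network that $\rho$-memorizes the data, is $\tilde O(1/\rho)$-Lipschitz on $\mathbb R^d$, and has
$$\text{depth }\tilde O(s),\qquad\text{size }\tilde O\Big(\min(n,d)+\frac{n(1+\rho^2d)}{s}\Big).$$
All its weights and biases lie in $[-2,2]$.

The lower bound covers more general networks. An *architecture* is a directed acyclic graph with $d$ inputs and $U$ units. Each unit forms an affine combination of its predecessors, called its pre-activation. Each coefficient is a fixed constant or a coordinate of $\theta\in\mathbb R^p$, so skip connections and weight sharing are allowed. The output unit returns its pre-activation $f_\theta(x)$. The other units apply a fixed continuous piecewise polynomial function with at most $\beta$ breakpoints and degree at most $r$, where $\beta,r\ge1$.

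The depth $L$ is the largest number of units on a path. Put $D=1+r+\dots+r^{L-1}$, so that $D=L$ for piecewise linear activations. For $0<\varepsilon\le1$ define
$$E(\varepsilon)=\begin{cases}pD\log(2pDU\beta/\varepsilon)&\text{if }\mathcal F=\{f_\theta:\theta\in\mathbb R^p\},\\ p\min(L,p)\log(2pd/\varepsilon)&\text{if }\mathcal F=\mathcal N(p,L).\end{cases}$$

Following [BS], a probability measure $\mu$ is *$\kappa$-isoperimetric* if every bounded $\Lambda$-Lipschitz function $h$ on its support satisfies $\mu(|h-\mathbb Eh|\ge t)\le2e^{-dt^2/(2\kappa\Lambda^2)}$. The uniform measure on the unit sphere and $N(0,I/d)$ have $\kappa=O(1)$.

**Theorem B (the law for arbitrary weights).** Let $\mathcal F$ be either class above. Let $(x_i,y_i)_{i\le n}$ be i.i.d., with $x_i\sim\mu$ for a $\kappa$-isoperimetric $\mu$ and $y_i\in[-1,1]$. Put $\sigma^2=\mathbb E\operatorname{Var}(y\mid x)$. Let $0<\varepsilon\le\sigma^2$, $0<\delta<1$ and $n\ge C\varepsilon^{-2}\log(2/\delta)$.

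With probability at least $1-\delta$, every $f\in\mathcal F$ with $\frac1n\sum_i(f(x_i)-y_i)^2\le\sigma^2-\varepsilon$ satisfies
$$\operatorname{Lip}(f|_{\operatorname{supp}\mu})\ge c\,\varepsilon\sqrt{\frac{nd}{\kappa\,(E(\varepsilon)+\log(2/\delta))}}.$$

For two layers and random signs on the sphere, this gives $\Omega\big(\sqrt{n/(m\log(2md))}\big)$ for every fixed continuous piecewise polynomial activation. Together the two theorems answer both questions affirmatively.

**Corollary C (the sharp law).** Let the $x_i$ be independent and uniform on the unit sphere, with independent uniform signs $y_i$, and let $n\ge C$. Take $\eta=1/2$ and $R=2$. Suppose that
$$\ell^C\le L\le\sqrt n,\qquad \ell^C\big(n/L+\min(n,d)\big)\le p\le nd/L.$$
With probability at least $1-1/n$, the infimum of the Lipschitz constants of interpolants in $\mathcal N(p,L)$ is $\tilde\Theta\big(\sqrt{nd/(pL)}\big)$.

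**Corollary D (robust memorization).** Let $R\ge2n$ and $0<\rho\le1-\eta$. Let $P_L$ be the least $p$ such that every admissible data set is $\rho$-memorized by a member of $\mathcal N(p,L)$. For $\ell^C\le L\le\sqrt n$,
$$P_L=\tilde\Theta\Big(\min(n,d)+\frac{n(1+\rho^2d)}{L}\Big).$$
With no restriction on depth,
$$\tilde\Omega\Big(\min(n,d)+\sqrt{n(1+\rho^2d)}\Big)\le P_\infty\le\tilde O\Big(\min(n,d)+(1+\rho^2d)\sqrt n\Big).$$

So the $\sqrt n$ dependence in the lower bound of [Li+] is attained for every fixed $\rho<1$. The two bounds on $P_\infty$ match when $\rho^2d=\tilde O(1)$. In general they differ by at most a factor $\tilde O(\sqrt{1+\rho^2d})$, and I do not close this gap.

### 1.3 Method

The construction resembles the *dynamic weaving lemma* of Galimberti, Kratsios and Livieri [GKL]. They split a task among many small specialist networks of the same shape and give each specialist a distinct tag. One deep network then memorizes the tagged parameters, which is much cheaper than approximating what the specialists compute.

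Our specialists test whether the input is near one data point. Recovering them one at a time, as in [GKL], would cost $n$ steps. We use *primes* as tags. The Chinese remainder theorem then stores $s$ specialists in one set of weights, and all $s$ can be run at once without being decoded. This use of residues is borrowed from batching in homomorphic encryption [SV].

The lower bound uses different tools. We show that networks with arbitrary real weights have bracketing entropy $O(E(\varepsilon))$ under every measure (Theorem 4). This replaces the parameter-space net of [BS].

## 2. Weaving with primes

We build networks by composition and parallel placement. Carrying a value through a layer costs $O(1)$ weights, since $t=t_+-(-t)_+$. Absolute values, clipping, and the minimum or maximum of two numbers also cost $O(1)$.

We use *folding*, as in [Te]. The map $y\mapsto a-|y-a|$ sends $[0,2a]$ to $[0,a]$. It preserves the distance to $Q\mathbb Z$ if $2a\in Q\mathbb Z$. Applying it for $a=2^{J-1}Q,\dots,Q,Q/2$ computes $\operatorname{dist}(y,Q\mathbb Z)$ exactly on $[0,2^JQ]$. This takes size and depth $O(J+1)$, with weights $O(1)$ and biases $O(2^JQ)$.

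An *automaton* of width $w$ and length $k$ has states $1,\dots,w$ and starts in state $1$. It reads bits $z_1,\dots,z_k$ in order, using a deterministic transition rule that may depend on the position. It accepts if it ends in state $1$.

**Lemma 1 (weaving).** Take $n$ automata of width $w$ and length $k$, and an integer $1\le s\le n$. Put $J=ks\log(2nw)$. There is a network of depth $O(J)$ and size $O(kw^2n/s+k^2+J)$ that, on $z\in\{0,1\}^k$, outputs $1$ if some automaton accepts $z$ and $0$ otherwise. Its weights and biases have magnitude at most $2^{O(J)}$. After the first $O(k)$ layers, its weights are $O(1)$.

*Proof.* Choose distinct primes $\pi_1,\dots,\pi_s$ in $(n,Cn^2]$, and put $Q=\prod_a\pi_a$. Divide the automata into $\lceil n/s\rceil$ batches of size $s$, padding with automata that always reject. Give the $a$-th member of each batch the tag $\pi_a$.

Fix a batch. Let $T^a_{t,b}\in\{0,1\}^{w\times w}$ be the transition matrix of its $a$-th member at position $t$ on the bit $b$. By the Chinese remainder theorem there are integer matrices $T_{t,b}$, with entries in $[0,Q)$, such that
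$$T_{t,b}\equiv T^a_{t,b}\pmod{\pi_a}\quad\text{for all }a.$$
Put $v_0=e_1$ and $v_t=T_{t,z_t}v_{t-1}$. Modulo $\pi_a$, the vector $v_t$ is the indicator of the current state of the $a$-th member.

All entries of $T_{t,b}v_{t-1}$ lie in $[0,B]$, where $B=(wQ)^k$. Hence
$$v_t=\big(T_{t,0}v_{t-1}-Bz_t\mathbf 1\big)_++\big(T_{t,1}v_{t-1}-B(1-z_t)\mathbf 1\big)_+.$$
So a batch costs $O(k)$ layers and $O(kw^2)$ weights. Run the batches in parallel. Carrying $z$ costs a further $O(k^2)$.

Let $Y\le nB$ be the sum over all batches of the first coordinate of $v_k$. Modulo $\pi_a$, it equals the number of accepting automata with tag $\pi_a$. That number is less than $\pi_a$. So $Q$ divides $Y$ exactly when no automaton accepts. Output $\min(1,\operatorname{dist}(Y,Q\mathbb Z))$, which takes $O(\log(nB))=O(J)$ folds. ∎

## 3. Proof of Theorem A

We first pass from bits to real inputs in low dimension, using bit extraction [BMM] and shifted grids as in [Ya].

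**Lemma 2.** Let $X\subset[-R',R']^m$ have between $1$ and $n$ points, where $R'\ge1$. Put $\varphi_X(x)=(1-\operatorname{dist}(x,X)/2)_+$. Let $0<\alpha\le1$ and $1\le s\le\sqrt n$. There is a network $F$ with
$$\sup_{\mathbb R^m}|F-\varphi_X|\le\alpha,\qquad \operatorname{Lip}(F)\le Cm^{3/2}/\alpha.$$
Its depth is at most $\Gamma s$ and its size is at most $\Gamma n/s$, where $\Gamma$ is polynomial in $m$, $1/\alpha$ and $\log(2nR')$.

*Proof.* First clamp each coordinate to $[-R'-2,R'+2]$. This map is $1$-Lipschitz and does not change $\varphi_X$. Put $h=\alpha/(4\sqrt m)$ and $q=(x+(R'+2)\mathbf 1)/h$. Then $q\in[0,2^\nu-2]^m$ for some $\nu=O(\log(R'/h))$. Let $X'\subset\mathbb Z^m$ be the set $X$ in these coordinates, rounded down.

*Integer inputs.* With $G=\lceil2/\alpha\rceil$, define on $\{0,\dots,2^\nu-1\}^m$
$$\Phi(z)=\frac1G\sum_{j=1}^G\mathbf 1\big[h\operatorname{dist}(z,X')\le2j/G\big].$$
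This is within $1/G$ of $(1-h\operatorname{dist}(z,X')/2)_+$. Therefore
$$\|z-q\|_\infty\le1\ \Longrightarrow\ |\Phi(z)-\varphi_X(x)|\le1/G+h\sqrt m\le\alpha.\tag{2}$$

For $\xi\in X'$ and $t\le2/h$, the test $|z-\xi|\le t$ is performed by an automaton of length $m\nu$ and width $O(h^{-3})$. It reads the binary expansions of the coordinates in turn. It stores the sum of squared differences over completed coordinates, and the bits read so far of the current coordinate. It moves to a rejecting state if the sum exceeds $t^2$. It also does so if those bits are not a prefix of one of the at most $2t+1$ integers within $t$ of the current coordinate of $\xi$.

Thus $G$ applications of Lemma 1 compute $\Phi(z)$ from the bits of $z$.

*Real inputs.* Let $\gamma=1/(4(m+1))$. For $a=0,\dots,m$ put
$$q^a=q+4\gamma a\mathbf 1,\qquad\Delta_a=\min_j\operatorname{dist}(q^a_j,\mathbb Z),\qquad\chi_a=\min\big(1,(\Delta_a/\gamma-1)_+\big).$$
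These quantities are computed exactly by folding.

Starting from $y=q^a_j$, perform for $t=\nu-1,\dots,0$ the updates
$$b_t=\min\big(1,(y-2^t)_+/\gamma\big),\qquad y\leftarrow y-2^tb_t.$$
If $\Delta_a\ge\gamma$, this yields the bits of $\lfloor q^a_j\rfloor$. Feed the results to the network for $\Phi$ and clamp its output to $[0,1]$, obtaining $\tilde\Phi_a$. Define
$$F=\max_a\min(\chi_a,\tilde\Phi_a).$$

Since $\chi_a=0$ whenever $\Delta_a\le\gamma$, the $a$-th term equals $\min(\chi_a,\Phi(\lfloor q^a\rfloor))$ at every point. By (2), $F\le\varphi_X+\alpha$.

Each of the $m$ coordinates is at distance less than $2\gamma$ from $\mathbb Z$ for at most one of the $m+1$ shifts. So some $\chi_a$ equals $1$, and (2) gives $F\ge\varphi_X-\alpha$.

On each cube of the $a$-th shifted grid, the $a$-th term is $1/\gamma$-Lipschitz in $q$ and vanishes near the boundary. Hence $F$ is $1/(\gamma h)$-Lipschitz in $x$. The size and depth bounds follow from Lemma 1 and $s\le n/s$. ∎

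Next we split the input into low-dimensional blocks, using the randomized Hadamard transform [AC] and sampling by leverage scores. From now on $\alpha=\eta/8$.

**Lemma 3.** Let $V=\{x_i-x_{i'}:i,i'\le n\}$. There are linear maps $A_1,\dots,A_N:\mathbb R^d\to\mathbb R^m$, with $m=\tilde O(1)$, $N=\tilde O(1+\rho^2d)$ and $\|A_j\|\le3d$, such that

* (a) $|A_jv|\ge(1-\alpha)|v|$ for all $j$ and all $v\in V$;
* (b) $\frac1N\sum_j|A_ju|\le\frac{1-\eta}{\rho}|u|$ for all $u\in\mathbb R^d$.

They are jointly computed by a network of depth $\tilde O(1)$ and size $\tilde O(\min(n,d)+\rho^2d)$, with weights polynomial in $d$.

*Proof.* We first obtain size $\tilde O(d)$. Let $m$ be a power of two of order $C\alpha^{-2}\log^3(2nd)$. If $d\le m$, use $N=1$ and the inclusion map. Otherwise pad $d$ to a power of two.

Let $O$ be the normalized Hadamard matrix times a diagonal matrix of random signs. It is orthogonal and is computed with $O(d\log d)$ weights in $O(\log d)$ layers. By Hoeffding's inequality we can fix the signs so that $(Ov)_i^2\le C\log(2nd)|v|^2/d$ for all $i$ and all $v\in V$.

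Partition the coordinates at random into $d/m$ blocks $I_j$ of size $m$, and put $A_ju=\sqrt{d/m}\,(Ou)_{I_j}$. Hoeffding's inequality for sampling without replacement gives
$$\Pr\big[|A_jv|^2<(1-\alpha)|v|^2\big]\le\exp\big(-cm\alpha^2/\log^2(2nd)\big).$$
By a union bound, some partition satisfies (a) for every block. Keep $N=\lceil\rho^2d/(m(1-\eta)^2)\rceil\le d/m$ of the blocks. Then $\frac1N\sum_j|A_ju|^2\le\frac d{mN}|u|^2$, which gives (b).

Now put $t=16\rho^2+n/d$. If $t\ge1$, then $d\le\min(n,d)+16\rho^2d$ and we are done.

Suppose $t<1$, so that $n<d$. Let $\lambda_i$ be the diagonal entries of the orthogonal projection onto $\operatorname{span}V$. Then $\sum_i\lambda_i\le n$, and $v_i^2\le\lambda_i|v|^2$ for $v\in V$. Keep coordinate $i$ independently with probability $t_i=\min(1,t+C\lambda_i\log 2n)$, and multiply it by $2/\sqrt{t_i}$. Call the resulting map $S$.

For nonzero $v\in V$, the quantity $|Sv|^2/(4|v|^2)$ has mean $1$. It is a sum of independent nonnegative terms, each deterministic or at most $1/(C\log2n)$. By the Chernoff and Markov inequalities, some outcome has $|Sv|\ge|v|$ on $V$ and keeps $d'=O(td\log2n)$ coordinates. Also $\|S\|\le2/\sqrt t$.

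Apply the first construction to $SV\subset\mathbb R^{d'}$ with $\rho'=2\rho/\sqrt t\le1/2$, and compose with $S$. Properties (a) and (b) follow. Finally $\rho'^2d'=\tilde O(\rho^2d)$ and $d'=\tilde O(n+\rho^2d)$. ∎

*Proof of Theorem A.* We may assume that both labels occur. Let $X_j=\{A_jx_i:y_i=1\}$, and let $F_j$ be the network of Lemma 2 for $X_j$, with $R'=3dR$. Put
$$\bar F(x)=\frac1N\sum_jF_j(A_jx),\qquad f=\operatorname{clip}\Big(\frac4\eta\big(\bar F-\tfrac12\big)\Big).$$
If $y_i=1$, then $\varphi_{X_j}(A_jx_i)=1$. If $y_i=-1$, then $\varphi_{X_j}(A_jx_i)\le\alpha$ by (a). Each $\varphi_{X_j}$ is $\frac12$-Lipschitz, so for $|u|\le\rho$ property (b) gives
$$\Big|\bar F(x_i+u)-\frac1N\sum_j\varphi_{X_j}(A_jx_i)\Big|\le\alpha+\frac{1-\eta}2.$$
Thus $\bar F\ge\frac12+\frac\eta4$ on the positive balls and $\bar F\le\frac12-\frac\eta4$ on the negative balls. So $f$ $\rho$-memorizes the data. The bounds on its Lipschitz constant, size and depth follow from Lemmas 2 and 3.

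It remains to bound the weights. Give all parallel copies of Lemma 1 the same shape. Then all weights and biases have magnitude at most $2^{\tilde O(s)}$, and all but $\tilde O(1)$ layers have weights $O(1)$.

Choose $B_i\ge1$ bounding the weights of layer $i$, with $B_1$ also bounding every bias, so that $\prod_iB_i$ is a power of two of order $2^{\tilde O(s)}$. Divide the weights of layer $i$ by $B_i$ and its biases by $B_1\cdots B_i$. By positive homogeneity, this divides the output by $\prod_iB_i$. Restore the output with $\tilde O(s)$ layers computing $t\mapsto2t_+-2(-t)_+$. ∎

## 4. Bracketing without weight bounds

An *$\varepsilon$-bracket* for $\mu$ is a pair of Borel functions $-1\le f^-\le f^+\le1$ with $\int(f^+-f^-)\,d\mu\le\varepsilon$. It *contains* $f$ if $f^-\le f\le f^+$ everywhere.

**Theorem 4.** Let $\mathcal F$ be either class of Section 1.2. For every Borel probability measure $\mu$ on $\mathbb R^d$ and every $0<\varepsilon\le1$, the class $\{\operatorname{clip}f:f\in\mathcal F\}$ is covered by at most $e^{CE(\varepsilon)}$ $\varepsilon$-brackets.

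An $L^1(\mu)$ cover would not be enough for Theorem B, because an interpolant may be constant outside a set of exponentially small measure. Brackets control a function at every point.

The proof follows the random sampling method for cuttings [CS]; see [BKMS] for halfspaces and [KLM] for inferring signs from comparisons. The polynomials below lie in a space of dimension $M=\binom{p+D}{D}$. The main task is to obtain about $M^{O(p)}$ cells, rather than a number exponential in $M$.

We use two classical facts about real polynomials of degree at most $D$ in $p$ variables.

* **(W)** Any $t$ of them realize at most $(CDt)^p$ sign vectors in $\{-,0,+\}^t$ [Wa, PR].
* **(M)** The common zero set of any number of them has at most $(2D)^p$ connected components [Mi].

### 4.1 Activation patterns

Fix an architecture and let $\varepsilon\le1/2$. A *test* is either a hidden unit together with a breakpoint of its activation, or the output unit together with a point of a fixed grid. The grid runs from $-1$ to $1$ and has mesh at most $\varepsilon$. There are $H\le U\beta+3/\varepsilon$ tests. The *pattern* $\omega(x,\theta)\in\{-,0,+\}^H$ records, for each test, the sign of the pre-activation minus the threshold.

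Any $\omega\in\{-,0,+\}^H$ selects one polynomial piece at each hidden unit, according to the number of plus signs among that unit's tests. Replace each activation by the selected piece. Test $h$ then becomes a polynomial $g_{x,\omega,h}(\theta)$ of degree at most $D$. Induction over the units gives
$$\omega(x,\theta)=\omega\iff\operatorname{sgn}g_{x,\omega,h}(\theta)=\omega_h\ \text{ for all }h.\tag{3}$$

Fix inputs $x^1,\dots,x^m$. Let $\mathcal G$ be the finite set of those polynomials $\pm g_{x^j,\omega,h}$ that are not identically zero. Call $\theta$ *regular* if no member of $\mathcal G$ vanishes at it. Regular points are dense.

Let $\mathcal T$ be the set of tuples $\tau=(\omega(x^j,\theta))_{j\le m}$ with $\theta$ regular. For $\tau\in\mathcal T$ put
$$\mathcal G_\tau=\{\tau_{j,h}\,g_{x^j,\tau_j,h}:\tau_{j,h}\ne0\}.$$
The zero entries of $\tau$ correspond to identically zero polynomials. So by (3), a parameter has tuple $\tau$ exactly when all members of $\mathcal G_\tau$ are positive at it.

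**Lemma 5.** $|\mathcal T|\le m^p(CpDH)^{2pL}$.

It matters that the exponent of $m$ is $p$ and not $pL$.

*Proof.* First, any $p$ inputs have at most $(CpDH)^{pL}$ joint patterns. This is the layer-by-layer argument of [BMM]. Group the units into $L$ levels by the longest path ending at them. Once the signs at earlier levels are fixed, the tests at the next level are at most $pH$ fixed polynomials, and (W) applies.

Choose a regular witness $\theta_\tau$ for each $\tau\in\mathcal T$. For $g\in\mathcal G$ choose $0<\delta_g<\min_\tau|g(\theta_\tau)|$ so that no $p+1$ of the equations $g=\delta_g$ have a common solution. This is possible because a polynomial image of $\mathbb R^p$ in $\mathbb R^{p+1}$ is a null set.

The set $Z_\tau=\{\theta:g(\theta)\ge\delta_g\text{ for all }g\in\mathcal G_\tau\}$ is closed and nonempty, and all its points have tuple $\tau$. Pick a point of $Z_\tau$ at which the set $J$ of tight constraints is maximal. Then $|J|\le p$.

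Let $V_J=\{\theta:g(\theta)=\delta_g\text{ for all }g\in J\}$. By maximality, every other constraint is strict throughout $Z_\tau\cap V_J$. So this set is both open and closed in $V_J$, and it contains a connected component of $V_J$. The set $J$ and this component determine $\tau$.

To specify $J$, list $p$ inputs with repetitions allowed, their joint pattern, and at most one test for each entry of the list. By (M),
$$|\mathcal T|\le m^p(CpDH)^{pL}(H+1)^p(2D)^p.\qquad∎$$

### 4.2 Few cells with short descriptions

**Lemma 6.** Let $g_1,\dots,g_t$ be nonzero polynomials of degree at most $D$ on $\mathbb R^p$, spanning a space of dimension $k$. Put $T=2t^2$. There are at most $(CtD)^{Cp}$ open sets with dense union, on each of which every $g_j$ has a constant nonzero sign. Each of them has the form
$$K=\{\theta:\ b_i(\theta)>0\text{ for all }i,\quad b_i(\theta)<\lambda_{ii'}b_{i'}(\theta)\text{ for all }i\ne i'\}.\tag{4}$$
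Here $b_1,\dots,b_k\in\{\pm g_j\}$ is a basis of the span. Each $\lambda_{ii'}$ is either $\infty$ or $\frac a{a'}|c_{i'}/c_i|$, where $a,a'\in\{1,\dots,T\}$ and $c_i,c_{i'}$ are nonzero coefficients of one of the $g_j$ in this basis.

*Proof.* **Step 1: a few bases avoid all large cancellations.** Let $\Omega$ be the set where no $g_j$ vanishes. Let $G$ be the $t\times k$ matrix whose rows are the coordinates of the $g_j$ in some basis of their span. For $\theta\in\Omega$, let $W_\theta\subset\mathbb R^t$ be the column space of $\operatorname{diag}(1/g_j(\theta))\,G$. It is also the column space of the polynomial matrix
$$A(\theta)=\operatorname{diag}\Big(\prod_{i\ne j}g_i(\theta)\Big)\,G.$$
The orthogonal projection onto $W_\theta$ is $\Pi_\theta=A(A^\top A)^{-1}A^\top$. Its entries lie in $[-1,1]$. They are ratios of polynomials of degree at most $2t^2D$, with denominator positive on $\Omega$.

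Compare every entry with all multiples of $1/(4t^2)$ in $[-1,1]$. By (W), this splits $\Omega$ into at most $(CtD)^{6p}$ classes. Any $\theta,\theta_0$ in the same class satisfy $\|\Pi_\theta-\Pi_{\theta_0}\|\le1/(4t)$.

Fix a class and a point $\theta_0$ in it. Let $I$ be the row set of a $k\times k$ minor of $A(\theta_0)$ of largest absolute value. Then $(g_i)_{i\in I}$ is a basis. By Cramer's rule, every $w\in W_{\theta_0}$ has $|w_j|\le\sum_{i\in I}|w_i|$ for all $j$, and hence $|w|\le t|w_I|$.

Now let $\theta$ be in the class and $w\in W_\theta$. The vector $\Pi_{\theta_0}w$ is within $|w|/(4t)$ of $w$. Therefore
$$|w|\le t|w_I|+\frac{t+1}{4t}|w|,\qquad\text{so}\qquad|w|\le2t|w_I|.$$
Write $g_j=\sum_{i\in I}c_{ji}g_i$. For fixed $i\in I$, the vector with entries $w_j=c_{ji}g_i(\theta)/g_j(\theta)$ lies in $W_\theta$ and has $|w_I|=1$. Thus, throughout the class,
$$|c_{ji}g_i(\theta)|\le2t\,|g_j(\theta)|\qquad\text{for all }i\in I\text{ and all }j.\tag{5}$$

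**Step 2: comparisons within the basis.** For this class, consider the polynomials $g_i$ with $i\in I$, together with
$$a'c_{ji}g_i\pm a\,c_{ji'}g_{i'}\qquad(j\le t,\ \ i\ne i'\in I,\ \ c_{ji}c_{ji'}\ne0,\ \ a,a'\in\{1,\dots,T\}).$$
There are $O(t^7)$ of them. By linear independence, none is identically zero.

For each $\theta$ in the class at which none of them vanishes, let $K$ be the set of *all* points of $\mathbb R^p$ where they have the same signs as at $\theta$. Keeping only the tightest constraint for each ordered pair $(i,i')$ puts $K$ in the form (4). By (W), each class yields at most $(CtD)^{7p}$ such sets. Over all classes, they cover the complement of finitely many proper algebraic subsets, so their union is dense.

It remains to show that $g_j$ has constant sign on $K$. Put $u_i=c_{ji}g_i$, and let $i^*$ maximize $|u_i(\theta)|$. For each $i\ne i^*$ with $c_{ji}\ne0$, the ratio $u_i/u_{i^*}$ stays in a single interval $(a/T,(a+1)/T)$ on $K$. So on $K$ the function $g_j/u_{i^*}=\sum_iu_i/u_{i^*}$ differs from its value at $\theta$ by less than $k/T\le1/(2t)$. By (5), that value has modulus at least $1/(2t)$. Hence $g_j/u_{i^*}$ keeps its sign on $K$. So does $u_{i^*}$, and therefore so does $g_j$. ∎

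### 4.3 Proof of Theorem 4

First consider one architecture. Put $M=\binom{p+D}{D}\le(p+1)^D$ and $m=\lceil C(M^2H/\varepsilon)^2\rceil$. Draw $x^1,\dots,x^m$ independently from $\mu$.

For each $\tau\in\mathcal T$, apply Lemma 6 to $\mathcal G_\tau$, listed with repetitions so that $t=mH$. The list is nonempty, since two output tests cannot both vanish. Keep those sets $K$ on which all members of $\mathcal G_\tau$ are positive. Let $\mathcal K$ be the family of all sets kept.

Every regular point has a neighbourhood on which some $\mathcal G_\tau$ is positive. Hence $\bigcup\mathcal K$ is dense, and the closures of the members of $\mathcal K$ cover $\mathbb R^p$. By Lemmas 5 and 6 and $L\le D$,
$$\log|\mathcal K|\le Cp\log(mHD)+CpL\log(2pDH)\le CE(\varepsilon).$$

Call $x$ *unstable* for $K$ if $\omega(x,\cdot)$ is not constant on $K$. This condition is semialgebraic, hence measurable. By construction, no sample point is unstable for any $K\in\mathcal K$. A sample compression argument transfers this to $\mu$.

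Since $k\le M$, each set (4) is specified by at most $M^2$ polynomials $\pm g_{x^j,\omega,h}$ and at most $M^2$ pairs $(a,a')$. A *description* lists the corresponding symbols $(\pm,j,\omega,h)$ and $(a,a')$. The set of descriptions does not depend on the sample, and it has at most $\exp(CM^2(H+\log m))$ elements. A description determines $K$ from the at most $M^2$ sample points that it names. If it is not well formed for those points, put $K=\emptyset$.

Fix a description and condition on the points it names. If the unstable set of $K$ has measure greater than $\varepsilon$, the other sample points all avoid it with probability at most $e^{-\varepsilon(m-M^2)}$. By the choice of $m$,
$$\exp\big(CM^2(H+\log m)-\varepsilon(m-M^2)\big)<1.$$
So there is a sample for which every $K\in\mathcal K$ has an unstable set of measure at most $\varepsilon$. Fix such a sample.

Put $f_K^-=\inf_{\theta\in K}\operatorname{clip}f_\theta$ and $f_K^+=\sup_{\theta\in K}\operatorname{clip}f_\theta$. These functions are semicontinuous. By continuity in $\theta$, they enclose $\operatorname{clip}f_\theta$ for all $\theta\in\overline K$. At a stable point the output tests give $f_K^+-f_K^-\le\varepsilon$. So each pair is a $3\varepsilon$-bracket. Replacing $\varepsilon$ by $\varepsilon/3$ proves the theorem for one architecture.

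For $\mathcal N(p,L)$, delete the hidden units that have no nonzero outgoing weight. At most $p$ hidden units remain. So $\mathcal N(p,L)$ is covered by at most $(p+d+2)^{2p}$ architectures, each with $p$ parameters, at most $p+1$ units and depth at most $\min(L,p+1)$. Take the union of their brackets. ∎

## 5. The lower bounds

### Proof of Theorem B

We follow the noise decomposition of [BS], with brackets in place of a net. Let $\Lambda$ be the claimed bound. Clipping increases neither the error nor the Lipschitz constant. So it suffices to rule out a good fit within the class $\mathcal F_\Lambda$ of clipped members of $\mathcal F$ that are $\Lambda$-Lipschitz on $\operatorname{supp}\mu$.

Take the $(\varepsilon/64)$-brackets of Theorem 4, and discard those that contain no member of $\mathcal F_\Lambda$. Replace each remaining bracket by the pointwise infimum and supremum of the members of $\mathcal F_\Lambda$ it contains. This only shrinks the bracket, and now $f^-$ and $f^+$ are themselves $\Lambda$-Lipschitz on $\operatorname{supp}\mu$.

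Write $\hat{\mathbb E}$ for the sample average. Put $g(x)=\mathbb E[y\mid x]$ and $z=y-g(x)$, so that $|z|\le2$ and $\mathbb E[z\mid x]=0$. By Hoeffding's inequality, with probability at least $1-\delta/2$,
$$\hat{\mathbb E}z^2\ge\sigma^2-\varepsilon/4,\qquad\hat{\mathbb E}[zg]\ge-\varepsilon/8,\qquad|\hat{\mathbb E}z|\le\varepsilon/16.$$
Since $(y-f)^2\ge z^2+2z(g-f)$, on this event any $f$ with error at most $\sigma^2-\varepsilon$ has $\hat{\mathbb E}[zf]\ge\varepsilon/4$.

On the other hand, if $f^-\le f\le f^+$, then
$$\hat{\mathbb E}[zf]\le\hat{\mathbb E}\big[z(f^--\mathbb Ef^-)\big]+|\hat{\mathbb E}z|+2\,\hat{\mathbb E}[f^+-f^-].\tag{6}$$
The variables $z(f^--\mathbb Ef^-)$ and $(f^+-f^-)-\mathbb E[f^+-f^-]$ have mean zero. By isoperimetry they are subgaussian with variance proxy $C\kappa\Lambda^2/d$. So for one bracket,
$$\hat{\mathbb E}\big[z(f^--\mathbb Ef^-)\big]\le\varepsilon/16\qquad\text{and}\qquad\hat{\mathbb E}[f^+-f^-]\le\varepsilon/32,$$
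except with probability $4\exp(-c'\varepsilon^2nd/(\kappa\Lambda^2))$, for an absolute constant $c'>0$.

If the constant in $\Lambda$ is small enough, these inequalities hold for all $e^{CE(\varepsilon)}$ brackets with probability at least $1-\delta/2$. Then (6) gives $\hat{\mathbb E}[zf]\le3\varepsilon/16<\varepsilon/4$ for all $f\in\mathcal F_\Lambda$. ∎

### Proof of Corollary C

The lower bound is Theorem B with $\sigma^2=\varepsilon=1$ and $\delta=1/(2n)$.

The hypotheses force $d\ge\ell^C$. So the points are pairwise at distance at least $1$, except with probability $n^2e^{-d/8}\le1/(2n)$. Scale them by $2$ and apply Theorem A with
$$s=\lfloor L/\ell^{C_1}\rfloor,\qquad\rho=\ell^{-C_2}\sqrt{pL/(nd)}\le\tfrac12.$$
Choose $C_1$, then $C_2$, then the constant in the hypotheses, each large enough. The network then lies in $\mathcal N(p,L)$ and is $\tilde O\big(\sqrt{nd/(pL)}\big)$-Lipschitz. ∎

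### Proof of Corollary D

The upper bounds are Theorem A with $s=\lfloor L/\ell^{C_1}\rfloor$ and with $s=\lfloor\sqrt n\rfloor$.

For the lower bounds, suppose that $\mathcal N(p,L)$ $\rho$-memorizes every admissible data set. Label the origin $-1$, and label $2e_j$ with $+1$ for $j\le\min(n-1,d)$. A network fitting these points depends on each of these coordinates, so $p\ge\min(n-1,d)$. The remaining terms follow from
$$p\min(L,p)\log(2pd)\ge c\,n(1+\rho^2d)/\log n.\tag{7}$$
To prove (7), let $C_0$ be a large absolute constant.

*Case 1: $\rho^2d\le C_0\log n$.* Let $\mu$ be uniform on the points $2ie_1$, $i\le n$. All $2^n$ labellings are admissible. A $\frac14$-bracket has $f^+-f^-=2$ at no more than $n/8$ of the points, so it accommodates at most $2^{n/8}$ labellings. Theorem 4 gives $E(1/4)\ge cn$, and (7) follows.

*Case 2: $\rho^2d>C_0\log n$.* Let $\mu$ be uniform on the sphere $S$ of radius $2$. Draw $n$ independent points. Label the first $\lfloor n/2\rfloor$ of them $+1$ and the others $-1$. The data are admissible with probability at least $1-n^2e^{-d/8}\ge3/4$.

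Fix a $1$-bracket. The sets $\{f^+=1\}$ and $\{f^-=-1\}$ intersect in measure at most $1/2$. So one of them, call it $A$, has measure at most $3/4$.

The function $h(x)=\operatorname{dist}(x,S\setminus A)$ is $1$-Lipschitz and vanishes with probability at least $1/4$. Concentration on the sphere gives $\mathbb Eh\le C/\sqrt d\le\rho/2$, and then
$$\mu(h\ge\rho)\le2e^{-c\rho^2d}.$$
If the bracket contains a function that $\rho$-memorizes the data, then every point whose label corresponds to $A$ satisfies $h\ge\rho$. There are at least $\lfloor n/2\rfloor$ such points, so this has probability at most $e^{-c'n\rho^2d}$.

A union bound over the brackets of Theorem 4 gives $3/4\le\exp(CE(1)-c'n\rho^2d)$. This implies (7). ∎
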